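# A short proof of dynamic programming for stochastic differential games with unbounded controls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayraktar and Yao proved a weak dynamic programming principle for zero-sum stochastic differential games with unbounded controls and payoffs defined by backward SDEs. We give a short proof that uses none of their intermediate results. It shows more: the values are Hölder continuous in time, and the principle holds as an equality. Both facts follow from a single rounding estimate.

## 1. Previous work and what is new

For compact control sets, the dynamic programming principle (DPP) for stochastic differential games is due to Fleming and Souganidis [FS]. Buckdahn and Li [BL] proved it for payoffs defined by backward SDEs (BSDEs), using Peng's backward semigroups [Pe]. Later versions at stopping times assume compact control sets [QZ, BLL], or bounded drift and bounded, uniformly nondegenerate diffusion [Kr].

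For unbounded controls, Bayraktar and Yao [BY, Theorem 2.1] proved a weak DPP in the spirit of Bouchard and Touzi [BT]. Theirs is the only earlier proof of that theorem known to me.

The main obstacle is that each strategy has its own growth constant, so only finitely many strategies can be pasted together. In [BY] this produces strategies that are nearly optimal only outside exceptional events. These events must then be controlled uniformly in the opponent's control.

The proof below makes three simplifications.

1. **One good event suffices (Lemma 2).** A strategy that guarantees a bound on an event of positive probability can be transported to one that guarantees it almost surely. This removes the exceptional events. It also replaces the separate Girsanov proof that the value is deterministic.
2. **Nonanticipativity is a pathwise inequality**, namely (2) below. Each check that a map is a strategy then takes a few lines.
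3. **One estimate gives the whole theorem (Proposition 3).** It involves only finitely many values of the value function. No test functions, coverings adapted to them, or Borel–Cantelli arguments are needed.

The conclusion is also stronger: we obtain continuity in time and the exact DPP, and we may allow controls that are only square-integrable.

I keep from [BY] the idea of waiting until a grid time and pasting there. Transforming the past to show that a value is deterministic goes back to [BL] and [BHL], which use bijections of the whole probability space. The new point in Lemma 2 is to map the whole space onto one event.

## 2. Setting and theorem

Let $B$ be the coordinate process on the $d$-dimensional Wiener space $(\Omega,P)$ over $[0,T]$, with augmented filtration $(\mathcal F_t)$. Let $U,V$ be separable metric spaces with base points $u_0,v_0$. Write $[u],[v]$ for the distances to the base points.

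Fix $\gamma,\kappa>0$, $p\in(1,2]$ and $\alpha\in(0,2/p]$. The case treated in [BY] is $\alpha=2/p$.

**Coefficients.** The functions $b(t,x,u,v)\in\mathbb R^k$, $\sigma(t,x,u,v)\in\mathbb R^{k\times d}$, $f(t,x,y,z,u,v)\in\mathbb R$ and $g(x)\in\mathbb R$ are Borel. With constant $\gamma$, uniformly in the other variables:

- $b$ and $\sigma$ are Lipschitz in $x\in\mathbb R^k$;
- $f$ is Lipschitz in $(y,z)\in\mathbb R\times\mathbb R^d$;
- $f$ and $g$ are $\alpha$-Hölder in $x$.

Moreover,
$$
(|b|+|\sigma|)(t,0,u,v)\le\gamma(1+[u]+[v]),\qquad
|f(t,0,0,0,u,v)|\le\gamma(1+[u]^{2/p}+[v]^{2/p}).
$$
Let $m(t,u,v)$ be the sum of these two left-hand sides. We assume:

> **(N)** There is a Borel map $\psi:[0,T]\times U\to V$ with $[\psi(t,u)]\le\kappa(1+[u])$ such that $m(t,u,\psi(t,u))$ is bounded.

The neutralizer assumption (A-u) of [BY] implies (N). It provides, for $[u]\ge\kappa$, a map $\psi$ with this growth such that the coefficients at $(u,\psi(t,u))$ do not depend on $u$. Evaluating at one fixed such $u$ bounds $m$. For $[u]<\kappa$, put $\psi=v_0$.

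**Controls and strategies.** Let $\mathcal U_t$ be the set of progressively measurable $U$-valued processes $\mu$ on $[t,T]$ with $E\int_t^T[\mu_s]^q\,ds<\infty$ for some $q>2$. Define $\mathcal V_t$ likewise. Everything below also holds verbatim if both classes are defined with $q=2$.

A *strategy* $\beta\in\mathfrak B_t$ is a map $\mathcal U_t\to\mathcal V_t$ with two properties. First, for some constant $C_\beta$ and all $\mu$,
$$
[\beta(\mu)_s]\le\kappa+C_\beta[\mu_s]\qquad ds\times dP\text{-a.e.}\tag{1}
$$
Second, $\beta$ is *nonanticipative*: for every stopping time $\rho\in[t,T]$ and every $A\in\mathcal F_\rho$, if $\mu=\mu'$ a.e. on $\{(s,\omega):s<\rho(\omega)\text{ or }\omega\in A\}$, then $\beta(\mu)=\beta(\mu')$ a.e. on that set.

**Payoffs.** A *play* is a quadruple $(t,x,\mu,\nu)$ with $\mu\in\mathcal U_t$ and $\nu\in\mathcal V_t$. Its state process solves
$$
X_s=x+\int_t^s b(r,X_r,\mu_r,\nu_r)\,dr+\int_t^s\sigma(r,X_r,\mu_r,\nu_r)\,dB_r,
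$$
and $E\sup_s|X_s|^2<\infty$. For stopping times $t\le\rho\le\theta\le T$ and $\eta\in L^p(\mathcal F_\theta)$, let $\mathcal E_{\rho,\theta}[\eta]$ be the value at $\rho$ of the solution of
$$
Y_s=\eta+\int_s^T1_{\{r<\theta\}}f(r,X_r,Y_r,Z_r,\mu_r,\nu_r)\,dr-\int_s^TZ_r\,dB_r.
$$
This is well defined by [BDHPS, Theorem 4.2]: if a generator $F$ is Lipschitz in $(y,z)$, and both the terminal value and $\int|F(r,0,0)|\,dr$ lie in $L^p$, then the BSDE has a unique solution with $\sup|Y|$ and $(\int|Z|^2dr)^{1/2}$ in $L^p$.

The *payoff process* of the play is $Y_s=\mathcal E_{s,T}[g(X_T)]$. Put
$$
J(t,x,\mu,\nu)=Y_t,\qquad
I(t,x,\beta)=\operatorname*{ess\,sup}_{\mu\in\mathcal U_t}J(t,x,\mu,\beta(\mu)),\qquad
w(t,x)=\operatorname*{ess\,inf}_{\beta\in\mathfrak B_t}I(t,x,\beta).
$$
Thus $w$ is the value $w_1$ of [BY].

Fix $(t,x)$ and a bounded open set $O\subset\mathbb R^{1+k}$, possibly empty. For a play from $(t,x)$, let
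$$
\tau=T\wedge\inf\{s\ge t:(s,X_s)\notin O\}.
$$
Then $(\tau,X_\tau)$ lies in the compact set $K=\{(t,x)\}\cup\big(\overline O\cap([t,T]\times\mathbb R^k)\big)$. For a bounded Borel function $\phi$ on $K$, define
$$
G[\phi]=\operatorname*{ess\,inf}_{\beta\in\mathfrak B_t}\ \operatorname*{ess\,sup}_{\mu\in\mathcal U_t}\ \mathcal E_{t,\tau}[\phi(\tau,X_\tau)],
$$
where $X$, $\tau$ and $\mathcal E$ belong to the play $(t,x,\mu,\beta(\mu))$.

Relations between random variables hold almost surely. Constants $C$ and $L$ depend only on the data, and $C_R$ may also depend on $R$.

> **Theorem.** The value $w$ is deterministic, and
> $$|w(t,x)-w(s,y)|\le C_R|t-s|^{\alpha/2}+L|x-y|^\alpha\qquad(|x|\le R).$$
> For every $(t,x)$ and $O$,
> $$w(t,x)=G[w].$$
> In particular, $G[\phi]\le w(t,x)\le G[\tilde\phi]$ for all continuous $\phi\le w\le\tilde\phi$.

When $O$ is the ball of radius $\delta\in(0,T-t)$ about $(t,x)$, the last assertion is part 1 of [BY, Theorem 2.1].

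Part 2 of that theorem concerns the value $w_2$, in which the maximizer uses strategies and the minimizer uses controls. It is the same statement for another game. Exchange the players, and replace $g$ by $-g$ and $f$ by $-f(t,x,-y,-z,u,v)$. This changes the sign of every payoff, so the value $w$ of the new game is $-w_2$. Assumption (A-v) of [BY], which is (A-u) with the players exchanged, gives (N) for the new game. The theorem therefore covers both parts.

## 3. Standard tools

### Nonanticipativity

For two controls on $[t,T]$, let
$$
D(\mu,\mu')=\sup\{s\in[t,T]:\mu_r=\mu'_r\text{ for a.e. }r\in[t,s]\}.
$$
This is a stopping time, since $\{D\ge s\}\in\mathcal F_s$ and the filtration is right-continuous. A map $\beta$ is nonanticipative if and only if
$$
D(\beta(\mu),\beta(\mu'))\ge D(\mu,\mu')\qquad\text{for all }\mu,\mu'.\tag{2}
$$
For necessity, take $\rho=D(\mu,\mu')$ and $A=\emptyset$. For sufficiency, note that agreement a.e. on $\{s<\rho\text{ or }\omega\in A\}$ means exactly that $D\ge\rho1_{A^c}+T1_A$.

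### Four facts about plays

Uniqueness for the SDE and the BSDE gives the first two facts.

**Flow.** We have $\mathcal E_{t,\theta}=\mathcal E_{t,\rho}\circ\mathcal E_{\rho,\theta}$. In particular, $J=\mathcal E_{t,\theta}[Y_\theta]$.

**Causality.** Two plays from $(t,x)$ whose controls agree before a stopping time $\rho$ have the same state on $[t,\rho]$ and the same operator $\mathcal E_{t,\rho}$.

The other two come from the usual linearization [EPQ]. Write $\|\eta\|_\rho=E[|\eta|^p\mid\mathcal F_\rho]^{1/p}$. If $(Y,Z)$ and $(Y',Z')$ are $L^p$ solutions on $[\rho,\theta]$ of BSDEs with $\gamma$-Lipschitz generators $F$ and $F'$, then
$$
(Y_\rho-Y'_\rho)^\pm\le C\,\Big\|(Y_\theta-Y'_\theta)^\pm+\int_\rho^\theta|F-F'|(r,Y'_r,Z'_r)\,dr\Big\|_\rho.\tag{3}
$$
To see this, write $F(r,Y_r,Z_r)-F(r,Y'_r,Z'_r)=a_r(Y_r-Y'_r)+c_r\cdot(Z_r-Z'_r)$ with progressive $|a|,|c|\le\gamma$. Let $d\Gamma=\Gamma(a\,dr+c\cdot dB)$ and $\Gamma_\rho=1$. Every conditional moment of $\sup\Gamma$ given $\mathcal F_\rho$ is bounded by a constant. Itô's formula gives
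$$
Y_\rho-Y'_\rho=E\Big[\Gamma_\theta(Y_\theta-Y'_\theta)+\int_\rho^\theta\Gamma_r\,(F-F')(r,Y'_r,Z'_r)\,dr\,\Big|\,\mathcal F_\rho\Big].
$$
The stochastic integral is a true martingale by the Burkholder–Davis–Gundy and Hölder inequalities, since $p>1$. Hölder's inequality now gives (3).

**Stability.** Taking $F=F'$ gives
$$
\mathcal E_{\rho,\theta}[\eta]-\mathcal E_{\rho,\theta}[\eta']\le C\|(\eta-\eta')^+\|_\rho.\tag{4}
$$
In particular, $\mathcal E_{\rho,\theta}$ is monotone.

**Restart.** Consider two plays, a stopping time $\rho$ not before either starting time, and $A\in\mathcal F_\rho$. If on $A$ their controls agree after $\rho$, then their payoff processes satisfy
$$
|Y_\rho-Y'_\rho|\le L|X_\rho-X'_\rho|^\alpha\quad\text{on }A.\tag{5}
$$
Indeed, the inequalities of Doob and Gronwall give $E[\sup_{r\ge\rho}|X_r-X'_r|^2\mid\mathcal F_\rho]\le C|X_\rho-X'_\rho|^2$ on $A$. Apply (3) with $\theta=T$, and then Jensen's inequality, using $\alpha p\le2$. We fix such an $L\ge\gamma$.

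### Waiting

Choose $m_0$ that bounds $m(r,u,\psi(r,u))$ for all $(r,u)$, and also bounds $m(r,u_0,v)$ for all $r$ and $[v]\le\kappa$. Call a play *quiet* on a stochastic interval if $m(r,\mu_r,\nu_r)\le m_0$ a.e. there.

Either player can force a play to be quiet. The minimizer does so by answering $\psi(r,\mu_r)$. The maximizer does so by playing $u_0$, because of (1).

> **Lemma 1.** Let $0<h\le T$. Suppose a play starting at time $t$ is quiet on $[\rho,\theta)$, where the stopping times satisfy $\rho\le\theta\le\rho+h$. Let $\xi,\zeta$ be $\mathcal F_\rho$-measurable, with $|X_\rho|\le R$, $|\zeta|\le R$ and $|X_\rho-\xi|\le\sqrt h$. Then
> $$\big|\mathcal E_{t,\theta}\big[\zeta\pm L|X_\theta-\xi|^\alpha\big]-\mathcal E_{t,\rho}[\zeta]\big|\le C_Rh^{\alpha/2}.$$

*Proof.* On $[\rho,\theta)$ the drift and diffusion are bounded by $C(1+|X_r|)$. The inequalities of Doob and Gronwall give $E[\sup_{[\rho,\theta]}|X|^2\mid\mathcal F_\rho]\le C_R$. Hence $E[|X_\theta-\xi|^2\mid\mathcal F_\rho]\le C_Rh$.

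Use (3) to compare with the constant solution $(Y',Z')=(\zeta,0)$ for $F'=0$. Since $\alpha p\le2$,
$$
\big|\mathcal E_{\rho,\theta}[\zeta\pm L|X_\theta-\xi|^\alpha]-\zeta\big|
\le C\Big\|L|X_\theta-\xi|^\alpha+\int_\rho^\theta(m_0+\gamma|X_r|^\alpha+\gamma R)\,dr\Big\|_\rho
\le C_Rh^{\alpha/2}.
$$
Conclude by the flow property and (4). ∎

Take $\rho=t$, $\theta=h=T$, $\xi=x$ and $\zeta=g(x)$. Since $|g(X_T)-g(x)|\le L|X_T-x|^\alpha$, every play with $|x|\le R$ that is quiet throughout has $|J|\le C_R$. Either player can force such a play, so
$$
|w(t,x)|\le C_R\qquad(|x|\le R).\tag{6}
$$

## 4. One good event suffices

We use the isomorphism theorem for measures [Ke, Theorem 17.41]: between any two standard Borel spaces with atomless probability measures there is a measure-preserving Borel isomorphism.

> **Lemma 2.** The random variable $w(t,x)$ is a.s. constant. For every $\varepsilon>0$ there is $\beta\in\mathfrak B_t$ with $I(t,x,\beta)\le w(t,x)+\varepsilon$ a.s.

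*Proof.* Let $c$ be a real number with $P(w(t,x)<c)>0$. We construct a strategy $\beta'$ with $I(t,x,\beta')\le c$ a.s. Both assertions follow by letting $c$ decrease to $\inf\{c:P(w(t,x)<c)>0\}$, which is finite by (6) and is an a.s. lower bound for $w(t,x)$.

By the definition of $w$, there is a strategy $\beta$ for which the event $A=\{I(t,x,\beta)<c\}\in\mathcal F_t$ has positive probability. If $t=0$, then $P(A)=1$ and we are done.

For $t>0$, split each path into its past on $[0,t]$ and its increments after $t$. This identifies $(\Omega,P)$ with a product $(\Omega'\times\Omega'',P'\otimes P'')$, where $P'$ is atomless. After changing $A$ by a null set, $A=A'\times\Omega''$ with $A'$ Borel. Choose a Borel isomorphism $\Phi':\Omega'\to A'$ carrying $P'$ to $P'(\cdot\mid A')$, and set
$$
\Phi=\Phi'\times\mathrm{id}:\Omega\to A.
$$
The bijection $\Phi$ carries $P$ to $P(\cdot\mid A)$ and preserves the increments of $B$ after $t$. For each $s\ge t$, it identifies $\mathcal F_s$ with the trace of $\mathcal F_s$ on $A$.

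Consequently, composition with $\Phi$ preserves progressive measurability on $[t,T]$, integrability, a.s. relations and convergence in probability. It commutes with stochastic integration against $B$ on $[t,T]$: this is clear for simple integrands, and follows in general by approximation.

For $\mu\in\mathcal U_t$, let $\hat\mu$ equal $\mu\circ\Phi^{-1}$ on $A$ and $u_0$ off $A$. Then $\hat\mu\in\mathcal U_t$, because $A\in\mathcal F_t$ and $E\int[\hat\mu]^q=P(A)\,E\int[\mu]^q$. Also $\hat\mu\circ\Phi=\mu$. Define
$$
\beta'(\mu)=\beta(\hat\mu)\circ\Phi.
$$
Composing (1) and (2) for $\beta$ with $\Phi$ gives (1) and (2) for $\beta'$, so $\beta'\in\mathfrak B_t$.

Composing the SDE and BSDE of the play $(t,x,\hat\mu,\beta(\hat\mu))$ with $\Phi$ gives those of $(t,x,\mu,\beta'(\mu))$. By uniqueness, and because $\Phi$ takes its values in $A$,
$$
J(t,x,\mu,\beta'(\mu))=J(t,x,\hat\mu,\beta(\hat\mu))\circ\Phi\le c
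$$
for every $\mu$. ∎

From now on, $w$ is a real-valued function.

## 5. The rounding estimate

Fix $(t,x)$ and $O$, and choose $R$ with $K\subset[t,T]\times\{|y|\le R\}$. For $0<h\le T$, an *$h$-rounding* is a Borel map $\pi:K\to[t,T]\times\mathbb R^k$ with finite range such that
$$
\pi(r,z)=(s,y)\quad\Longrightarrow\quad r\le s\le r+h,\quad |y-z|\le\sqrt h.
$$
One is obtained by rounding time upwards to a finite grid containing $T$, and rounding space to a fine lattice. The function $w\circ\pi$ is simple and Borel, whatever the regularity of $w$.

> **Proposition 3.** For every $h$-rounding $\pi$,
> $$|w(t,x)-G[w\circ\pi]|\le C_Rh^{\alpha/2}.$$

*Proof.* Fix $\beta\in\mathfrak B_t$, and let $(s_i,y_i)$ be the finitely many values of $\pi$. For each $\mu$, use the play $(t,x,\mu,\beta(\mu))$ to define
$$
(\theta,\xi)=\pi(\tau,X_\tau),\qquad \zeta=w(\theta,\xi),\qquad
A_i=\{(\theta,\xi)=(s_i,y_i)\},\qquad Q(\mu)=\mathcal E_{t,\tau}[\zeta].
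$$
The variables $\theta,\xi,\zeta$ are $\mathcal F_\tau$-measurable, and $\theta\ge\tau$. Hence $\theta$ is a stopping time and $A_i\in\mathcal F_{s_i}$. By (6), $|\zeta|\le C_R$. It suffices to prove the following.

- **(a)** $Q(\mu)\le I(t,x,\beta)+C_Rh^{\alpha/2}$ for every $\mu$.
- **(b)** There is $\beta^*\in\mathfrak B_t$ with $J(t,x,\mu,\beta^*(\mu))\le Q(\mu)+C_Rh^{\alpha/2}$ for every $\mu$.

Indeed, together they give
$$
w(t,x)-C_Rh^{\alpha/2}\le\operatorname*{ess\,sup}_\mu Q(\mu)\le I(t,x,\beta)+C_Rh^{\alpha/2},
$$
and we then take the essential infimum over $\beta$.

**Proof of (a).** Replace $\mu$ by $u_0$ from time $\tau$ on. By (2) and causality, this changes none of $\tau,\theta,\xi,Q(\mu)$. The play is now quiet on $[\tau,\theta)$.

Let $\mathcal M$ be the set of controls that agree with $\mu$ before $\theta$. Against $\beta$, they all give the same $X_\theta$ and the same operator $\mathcal E_{t,\theta}$. Write $Y^{\mu'}$ for the payoff process of $(t,x,\mu',\beta(\mu'))$. We claim that
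$$
S:=\operatorname*{ess\,sup}_{\mu'\in\mathcal M}Y^{\mu'}_\theta\ \ge\ \eta:=\zeta-L|X_\theta-\xi|^\alpha.\tag{7}
$$

Fix $i$. For $\lambda\in\mathcal U_{s_i}$, let $\mu\oplus\lambda$ equal $\mu$ before $s_i$ and $\lambda$ from $s_i$ on. The map $\beta^i(\lambda)=\beta(\mu\oplus\lambda)|_{[s_i,T]}$ inherits (1) and (2), so $\beta^i\in\mathfrak B_{s_i}$.

Let $\mu'$ equal $\mu\oplus\lambda$ on $A_i$ and $\mu$ off $A_i$. Then $\mu'\in\mathcal M$. By (2), $\beta(\mu')=\beta^i(\lambda)$ a.e. on $[s_i,T]\times A_i$. So (5) gives
$$
S+L|X_\theta-\xi|^\alpha\ge J(s_i,y_i,\lambda,\beta^i(\lambda))\quad\text{on }A_i.
$$
The essential supremum of the right side over $\lambda$ is $I(s_i,y_i,\beta^i)\ge w(s_i,y_i)$. This proves (7).

The family in (7) is closed under pairwise maxima. Given $\mu',\mu''\in\mathcal M$, follow $\mu'$ on the event $\{Y_\theta^{\mu'}\ge Y_\theta^{\mu''}\}\in\mathcal F_\theta$ and $\mu''$ off it. This control lies in $\mathcal M$, and by (2) and (5) its payoff at $\theta$ is the maximum of the two.

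The essential supremum of such a family is the limit of an increasing sequence of its members [Ne, Proposition VI-1-1]. Choose $\mu_n\in\mathcal M$ with $Y_\theta^{\mu_n}\uparrow S$. By the flow property and (4),
$$
\mathcal E_{t,\theta}[\eta]\le J(t,x,\mu_n,\beta(\mu_n))+C\|(\eta-Y^{\mu_n}_\theta)^+\|_t.
$$
The last term tends to $0$ by (7) and dominated convergence. Thus $\mathcal E_{t,\theta}[\eta]\le I(t,x,\beta)$. Lemma 1 with $\rho=\tau$ now gives (a).

**Proof of (b).** By Lemma 2, choose $\beta_i\in\mathfrak B_{s_i}$ with $I(s_i,y_i,\beta_i)\le w(s_i,y_i)+h^{\alpha/2}$. Define
$$
\beta^*(\mu)_r=
\begin{cases}
\beta(\mu)_r,& r<\tau,\\
\psi(r,\mu_r),&\tau\le r<\theta,\\
\beta_i(\mu|_{[s_i,T]})_r,& r\ge\theta,\text{ on }A_i.
\end{cases}
$$
This process is progressively measurable. It satisfies (1) with the largest of the finitely many constants $C_\beta,\kappa,C_{\beta_i}$, and hence lies in $\mathcal V_t$.

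To check (2), take $\mu,\mu'$ and put $\rho=D(\mu,\mu')$. Their states against $\beta$ agree on $[t,\rho]$. Let $\tau,\tau'$ be their exit times. For almost every $\omega$, one of two cases occurs.

- If $\tau\wedge\tau'\ge\rho$, only the first line of the definition is used before $\rho$. The responses agree up to $\rho$ by (2) for $\beta$.
- If $\tau\wedge\tau'<\rho$, the two states exit at the same time and place. Both responses then use the same three rules on the same three intervals, and each rule preserves agreement up to $\rho$.

Thus $\beta^*\in\mathfrak B_t$.

Mark the objects of the play $(t,x,\mu,\beta^*(\mu))$ with a star. This play is quiet on $[\tau,\theta)$. By causality, $X^*_\tau=X_\tau$ and $\mathcal E^*_{t,\tau}=\mathcal E_{t,\tau}$. Applying (5) on each $A_i$ and using the choice of $\beta_i$, we get
$$
Y^*_\theta\le\zeta+L|X^*_\theta-\xi|^\alpha+h^{\alpha/2}.
$$
The flow property, (4) and Lemma 1 give
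$$
J(t,x,\mu,\beta^*(\mu))=\mathcal E^*_{t,\theta}[Y^*_\theta]\le\mathcal E_{t,\tau}[\zeta]+C_Rh^{\alpha/2}.
$$
This is (b). ∎

## 6. Proof of the theorem

Lemma 2 shows that $w$ is deterministic. Estimate (5) at the starting time gives $|w(s,x)-w(s,y)|\le L|x-y|^\alpha$.

For continuity in time, let $t<s\le T$ and take $O=\emptyset$. Then $\tau=t$ and $K=\{(t,x)\}$. The map $\pi(t,x)=(s,x)$ is an $(s-t)$-rounding, and $G[w\circ\pi]=w(s,x)$. Proposition 3 therefore reads
$$
|w(t,x)-w(s,x)|\le C_R(s-t)^{\alpha/2}.
$$

Now let $O$ be arbitrary. By (4), for bounded Borel $\phi,\phi'$ on $K$,
$$
G[\phi]\le G[\phi']+C\sup_K(\phi-\phi')^+.\tag{8}
$$
Choose a $(T/n)$-rounding $\pi_n$ for each $n$. Since $w$ is continuous, $w\circ\pi_n\to w$ uniformly on $K$. By (8), $G[w\circ\pi_n]\to G[w]$. By Proposition 3, the same sequence tends to $w(t,x)$. Hence $w(t,x)=G[w]$.

Finally, (8) shows that $G$ is monotone, which gives $G[\phi]\le w(t,x)\le G[\tilde\phi]$. ∎

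**Remark.** It is stated without proof in [BY], after Proposition 2.3, that the values are generally not continuous in time; see also Remark 3.2 there. The theorem shows that they are always continuous under the hypotheses of that paper. The semicontinuous envelopes in the viscosity result [BY, Theorem 3.1] therefore equal the values themselves, and they equal $g$ at time $T$.
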